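\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\rt}{\tilde{\bm r}}
\newcommand{\pt}{\tilde{\bm p}}

\begin{document}

\title{Full phase-space microscopes for quantum gases: Imaging all conjugate variables without an auxiliary dimension or spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A phase-space microscope assigns both a position and a momentum to each atom of a quantum gas. Existing protocols store the momentum in a spare spatial dimension, which for a planar gas has room for only one component, or in a spin, which can distinguish only finitely many momenta. Here we show that neither is needed. An optical lattice applied in the matter-wave Fourier plane splits the image of the cloud into an array of copies, each showing the atoms near one momentum. A single $d$-dimensional density image then samples the many-body Husimi-Q distribution in the full $2d$-dimensional phase space, with no loss of atoms and no small-momentum expansion. We derive the measurement operators exactly, and prove that the statistics can be brought arbitrarily close to those of the ideal coherent-state measurement, uniformly over all states in a given bounded region. No readout of momentum from a finite spin has this property.
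\end{abstract}

\maketitle

Quantum gas microscopes record the position of every atom in a many-body system~\cite{Gross}. Coherent evolution before the image is taken widens the set of quantities that they can reach. Matter-wave lenses magnify the cloud~\cite{Asteria}, Talbot evolution turns lattice coherences into density modulations~\cite{Santra,Bruggenjurgen,Su}, and operations in the Fourier plane between two lenses expose long-range off-diagonal order~\cite{Weitenberg}. Cooper, Yang and Weitenberg~\cite{CYW} proposed using this plane to measure position and momentum jointly, in the manner of Arthurs and Kelly~\cite{AK}, so that each snapshot is drawn from the Husimi-Q distribution. They have since shown that $m$-body correlations in the full phase space determine all $m$-body observables, and have applied this to pairing, entanglement and local Chern markers~\cite{YWC}.

The protocol of Ref.~\cite{CYW} is exact for a one-dimensional gas, whose momentum is written onto an unused transverse direction. A planar gas has two momentum components and only one such direction. For this case Ref.~\cite{CYW} maps momentum onto a spin $S$. Coherent states then emerge only in a small-momentum expansion, and the readout calls for a further mapping onto a much larger spin. Several applications in Ref.~\cite{YWC} are adapted to a single component, or a scalar function, of the momentum.

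Here we show how to measure the full phase space in any dimension $d$, using only spin-independent potentials and one $d$-dimensional image. The pointers are supplied by an optical lattice, each well of which contains $d$ oscillators in their ground state. We first give the protocol and its exact outcome distribution. We then bound its distance from the ideal measurement, compare it with spin readouts, and describe some applications. As in Ref.~\cite{CYW}, we take the lenses and the position measurement to be ideal, and neglect interactions during the sequence.

Consider a particle of mass $M$ in a state $\psi({\bm r})$. We use a harmonic trap of frequency $\omega=2\pi/T$ and length $a_0=\sqrt{\hbar/M\omega}$, and a lattice $sE_{\rm R}\sum_{a=1}^d\sin^2(\pi X_a/b)$ with sites ${\bm R}_{\bm n}=b{\bm n}$ and $E_{\rm R}=\pi^2\hbar^2/2Mb^2$. Together they define a field of view
\begin{equation}
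\Lambda=[-L/2,L/2)^d,\qquad L=2\pi a_0^2/b .
\end{equation}
We assume that $\psi$ is supported inside $\Lambda$, at a distance of at least $\mu>0$ from its boundary. There are four steps.

(a) The trap is applied for a time $T/4$. In the resulting Fourier plane the wavefunction is, up to a constant phase,
\begin{equation}
(2\pi a_0^2)^{-d/2}\int\dd^d{\bm r}\,\psi({\bm r})\,\ee^{-\ii{\bm r}\cdot{\bm X}/a_0^2}.
\label{eq:fourier}
\end{equation}
All of its wavevectors ${\bm q}=-{\bm r}/a_0^2$ lie strictly inside the first Brillouin zone, whatever the momentum distribution of $\psi$.

(b) With the trap off, the lattice is raised adiabatically. The dynamical phase of this ramp is a known function of ${\bm q}$, and is cancelled by a phase imprint before step (a). The state becomes $\sum_{\bm n}c_{\bm n}w({\bm X}-{\bm R}_{\bm n})$, where $w$ is the lowest Wannier function and
\begin{equation}
c_{\bm n}=L^{-d/2}\int_\Lambda\dd^d{\bm r}\,\psi({\bm r})\,\ee^{-2\pi\ii{\bm n}\cdot{\bm r}/L}.
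\label{eq:cn}
\end{equation}
Each site thus holds one Fourier coefficient of $\psi$. We characterise $w$ by its second moments along one axis, writing
\begin{equation}
\langle\hat X^2\rangle_w=\ell^2(\tfrac12+\eta),\qquad
\langle\hat K^2\rangle_w=\ell^{-2}(\tfrac12+\eta),
\label{eq:ell}
\end{equation}
with $\hat K=-\ii\partial_X$. In a deep lattice $\ell\simeq b/(\pi s^{1/4})$ and $\eta\to0$~\cite{BDZ}.

(c) The pinned atoms are held in the trap for a time $t_{\rm h}$. Site ${\bm n}$ acquires the phase $\ee^{-\ii\gamma|{\bm R}_{\bm n}|^2/2}$, with $\gamma=\omega t_{\rm h}/a_0^2$. The lattice absorbs the force, so the wavepacket on the site receives no kick.

(d) Trap and lattice are switched off for a time $t_{\rm f}=M\tau/\hbar$, chosen such that
\begin{equation}
\gamma=\frac{\tau}{\ell^4+\tau^2}.
\label{eq:focus}
\end{equation}
For $\tau\gg\ell^2$ this is the thin-lens condition $\omega^2t_{\rm h}t_{\rm f}=1$. The position ${\bm Y}$ of the atom is then measured, after matter-wave magnification if required.

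To read the image, set $\alpha=\gamma a_0^2$ and divide the image plane into tiles of side $L/\alpha$, labelled by ${\bm j}\in\mathbb Z^d$. A detection at ${\bm Y}$ is assigned a position $\rt\in\Lambda$ and a momentum $\pt$ through
\begin{equation}
\alpha{\bm Y}=L{\bm j}-\rt,\qquad
\pt=\frac{\hbar{\bm Y}}{a_0^2}=\Delta p\left({\bm j}-\frac{\rt}{L}\right),
\label{eq:decode}
\end{equation}
where $\Delta p=2\pi\hbar/\alpha b$. The coarse location of the atom gives its momentum, and its location within the tile gives its position.

Our central result, derived in the End Matter, is that the probability density for finding the atom at $\rt$ in tile ${\bm j}$ is
\begin{align}
P_{\bm j}(\rt)&=(\Delta p)^d\,Q_g(\rt,\pt),\label{eq:main}\\
Q_g(\rt,\pt)&\equiv(2\pi\hbar)^{-d}\,|\langle g_{\rt,\pt}|\psi_{\rm per}\rangle|^2 .\nonumber
\end{align}
Here $\psi_{\rm per}$ is the $L$-periodic extension of $\psi$, and $g_{\rt,\pt}({\bm r})=\ee^{\ii\pt\cdot({\bm r}-\rt)/\hbar}g({\bm r}-\rt)$ is a phase-space translate of one fixed, normalised window $g$, which is determined by $w$. For a Gaussian $w$ the window is a coherent state,
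\begin{equation}
g_0({\bm r})\propto\ee^{-|{\bm r}|^2/2\sigma_c^2},\qquad
\sigma_c=\frac{a_0^2\,\ell}{\sqrt{\ell^4+\tau^2}}\simeq\alpha\ell ,
\label{eq:sigma}
\end{equation}
and for $\mu\gg\sigma_c$ the function $Q_g$ is then the usual Husimi distribution $Q$. Each tile is an image of the cloud, filtered in all $d$ momentum components. The resolution $\sigma_c$ is selected by the two times $t_{\rm h}$ and $t_{\rm f}$.

When steps (b) and (c) act as described, Eq.~(\ref{eq:main}) is exact for the true Wannier function and for every momentum. Departures from this ideal action are bounded below. The evolution acts separately on each coordinate, so Eq.~(\ref{eq:main}) also holds for $N$ bosons or fermions, with $d$ replaced by $Nd$ and $Q_g$ the $N$-body distribution. Any physical spin is a spectator and can be measured as well.

The readout has close relatives in classical optics. In the time-mapped spectrogram of Konatham {\it et al.}~\cite{Konatham} and its later variants~\cite{Crockett}, a waveform is sampled and then dispersed, which lays out its time-frequency distribution along one time axis. Step (d) is a matter-wave counterpart of that mechanism. Pixelated lenses are likewise known to form arrays of apodized foci~\cite{Carcole,Yzuel}, and a Shack-Hartmann sensor with Gaussian apertures samples $Q$~\cite{Hradil,Stoklasa}. The use of empty modes as ancillas in quantum simulators was developed in Ref.~\cite{Tran}. Our contribution is the lossless, tunable realisation for a continuum many-body gas, and the following three statements about its accuracy.

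{\it Quantum noise.} Along each axis, the window adds noise with standard deviations $\delta x=\sigma_c\sqrt{1/2+\eta}$ and $\delta p=(\hbar/\sigma_c)\sqrt{1/2+\eta}$. Hence
\begin{equation}
\delta x\,\delta p=\hbar\left(\tfrac12+\eta\right)\simeq\frac{\hbar}{2}\left(1+\frac{1}{48s}\right).
\label{eq:noise}
\end{equation}
The first equality is exact, and the second is the leading anharmonic correction. At $s=25$ this correction to the Arthurs-Kelly minimum $\hbar/2$ is about $0.1\%$.

{\it Momentum sampling.} At each position, the recorded momenta lie on a grid of spacing
\begin{equation}
\Delta p=\frac{2\pi}{\nu}\frac{\hbar}{\sigma_c},\qquad
\nu\equiv\frac{\alpha b}{\sigma_c}=\frac{b}{\ell}\frac{\tau}{\sqrt{\ell^4+\tau^2}}\simeq\pi s^{1/4}.
\label{eq:nu}
\end{equation}
The grid has very little effect on smooth observables. For $|f|\le1$, the mean of $f(\rt)\,\ee^{\ii{\bm\xi}\cdot\pt/\hbar}$ differs from its mean in the continuous distribution $Q_g$ by at most
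\begin{equation}
\sum_{{\bm l}\in\mathbb Z^d\setminus\{0\}}\!\!A({\bm\xi}+\nu\sigma_c{\bm l}),\quad
A({\bm\xi})\equiv\!\int\!\dd^d{\bm u}\,|g({\bm u})g({\bm u}+{\bm\xi})| .
\label{eq:alias}
\end{equation}
The same bound holds for $m$-body correlators, with $d\to md$. For the Gaussian window $A=\ee^{-|{\bm\xi}|^2/4\sigma_c^2}$, so the error is exponentially small in $\nu^2$ at fixed ${\bm\xi}/\sigma_c$. For one-body quantities it can be removed entirely. If the centre of the trap in step (c) is drawn uniformly from one tile in each shot, the distribution of $(\rt,\pt)$ is exactly $Q_g$.

{\it Full statistics.} To compare whole distributions, add to each recorded momentum component an independent random number, uniform on $[-\Delta p/2,\Delta p/2]$. Let $D_m$ be the total variation distance between the joint readings of $m\le N$ atoms and the ideal $m$-body Husimi distribution of width $\sigma_c$. That is, $D_m$ is the largest error in the probability of any event. For every pure or mixed state with the support assumed above,
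\begin{equation}
D_m\le md\left[\epsilon_0+\frac{\sqrt{2+4\eta}}{\nu}+\sqrt\eta+\sqrt{2\,{\rm erfc}\frac{\mu}{\sigma_c}}\,\right],
\label{eq:tv}
\end{equation}
where $\epsilon_0$ is the error in norm, per coordinate, of steps (b) and (c). The other terms come from the grid, the anharmonicity and the finite field of view.

All four terms can be made small together. Choose $\gamma=4\pi/b^2$. The site phases in step (c) then all equal one, so the hold can be omitted while $\gamma$ keeps this value in Eqs.~(\ref{eq:focus}) and (\ref{eq:decode}). Fix $b$, $\sigma_c$ and a bounded region containing the gas, and let $s\to\infty$. The larger root of Eq.~(\ref{eq:focus}) tends to $\tau=b^2/4\pi$, and Eq.~(\ref{eq:sigma}) requires $a_0^2\simeq\sigma_c\tau/\ell\to\infty$. Therefore $L$, $\mu$ and $\nu$ diverge, while $\eta\to0$. At each $s$, a slow enough ramp makes $\epsilon_0$ as small as desired for all states in the region. Thus {\it for any $d$, $\sigma_c$, bounded region and $\epsilon>0$, one fixed sequence achieves $D_m\le m\epsilon$ for every state in that region}, with no restriction on its momenta. The convergence of this bound is slow, as $s^{-1/4}$, because it covers arbitrarily sharp functions of momentum. At practical depths one would use Eqs.~(\ref{eq:main}) and (\ref{eq:alias}) directly.

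No such statement is possible if the momentum is inferred from a spin $S$, as in the two-dimensional scheme of Ref.~\cite{CYW}. This follows from a standard dimension bound~\cite{Nayak}. Take $J$ boosted copies of one wavepacket, so far apart in momentum that $Q$ places copy $i$ in a momentum region $C_i$ with probability at least $1-\delta$, the $C_i$ being disjoint. Let $\hat\rho_i$ be the spin state that copy $i$ produces, and $\hat E_i$ the measurement operator for a reading in $C_i$. Whatever the coupling and the spin measurement,
\begin{equation}
\sum_{i=1}^J{\rm tr}\,\hat\rho_i\hat E_i\le\sum_{i=1}^J{\rm tr}\,\hat E_i\le2S+1 .
\end{equation}
Some copy therefore has $D_1\ge1-\delta-(2S+1)/J$. Since $J$ and $\delta$ are arbitrary, the worst-case error over states in a fixed region equals one for every finite $S$. For the lattice protocol it tends to zero. The resource that replaces the spin is detector area, since a wider range of momenta simply occupies more tiles.

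As an illustration, take $^6$Li with $\omega=2\pi\times100$~Hz, $b=2~\mu$m and $s=100$. Then $L\simeq53~\mu$m, $\ell\simeq0.2~\mu$m and $\nu\simeq10$. A resolution $\sigma_c=2~\mu$m requires $t_{\rm h}\simeq16$~ms and $t_{\rm f}\simeq0.16$~ms. An array of $19\times19$ tiles, $100~\mu$m across, covers $|p_x|,|p_y|\lesssim3\hbar/\mu$m. The main experimental demands are that interactions remain negligible throughout the ramp and the hold, and that the image resolves the length $\ell$. A matter-wave magnification of 20, well below that already achieved~\cite{Asteria}, enlarges $\ell$ to $4~\mu$m in a field of $2$~mm. We now give three applications.

\noindent{\it (1) Circulation of vortices.} Near a vortex core $\psi\propto x\pm\ii y$. For $\sigma_c$ small compared with the core, the overlap with the Gaussian window gives
\begin{equation}
Q\propto\left|\rt\mp\sigma_c^2\,\hat{\bm z}\times\pt/\hbar\right|^2\ee^{-\sigma_c^2|\pt|^2/\hbar^2}.
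\end{equation}
The vortex appears in each tile as a hole, displaced at right angles to the momentum of that tile. The direction of the displacement gives the sign of the circulation.

\noindent{\it (2) Momentum-weighted densities.} The averaged-mode spin protocols of Ref.~\cite{CYW} give local moments of momentum to leading order in $|{\bm p}|/p_0$, where $p_0$ is a cutoff. The full $Q$ gives them at resolution $\sigma_c$ with no such expansion. For example, the Wigner function has second moment $2M\rho_{\rm KE}-\hbar^2\nabla^2\rho/4$, where $\rho$ is the density and $\rho_{\rm KE}$ the kinetic energy density. Since $Q$ is its Gaussian convolution, any smooth weight $f$ obeys
\begin{multline}
\int\dd^d{\bm r}\,f\,\big(|g_0|^2*\rho_{\rm KE}\big)=
\Big\langle\sum_i\Big[\frac{\hbar^2}{8M}\nabla^2f(\rt_i)\\
+f(\rt_i)\Big(\frac{|\pt_i|^2}{2M}-\frac{d\hbar^2}{4M\sigma_c^2}\Big)\Big]\Big\rangle_Q .
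\end{multline}
Currents and higher moments follow from the same snapshots.

\noindent{\it (3) Lattice gases.} For a gas that already occupies the lowest band, one can freeze the tunnelling and begin at step (c). The $c_{\bm n}$ are then the physical site amplitudes. By Eq.~(\ref{eq:final}) below, a detection at ${\bm Y}$ projects onto a lattice wavepacket centred at ${\bm Y}$, with quasimomentum $\hbar\gamma{\bm Y}$ modulo the reciprocal lattice. Talbot recapture~\cite{Su} is mainly sensitive to the coherence at one separation per setting. Resolving the position within each fringe instead assigns a quasimomentum to every atom.

More broadly, the protocol supplies both momentum components of every atom in a planar gas, and leaves the internal states free for spin-resolved detection. These are the data on which the reconstruction of many-body density matrices in Ref.~\cite{YWC} is based. An important remaining question is how much residual interaction can be tolerated while the atoms are in the lattice.

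\section{End Matter}

Every potential in the protocol is a sum over Cartesian axes, so the evolution is a tensor product over axes and particles. We therefore treat one coordinate. The wavefunction may take values in a spectator Hilbert space, which accounts for the other coordinates, for spin, and for the purification of a mixed state.

\subsection{Loading the Lattice}

The ramp $s(t)$ conserves the quasimomentum $q$. In the plane-wave basis $\ee^{\ii(q+2\pi l/b)X}$, the Hamiltonian is real and tridiagonal, with off-diagonal elements $-sE_{\rm R}/4$. For $s>0$ its ground state is therefore nondegenerate and has positive coefficients. At $s=0$ it is nondegenerate for $|q|<\pi/b$. The state (\ref{eq:fourier}) contains only $|q|\le(\pi/b)(1-2\mu/L)$, so by continuity the gap has a positive minimum over these $q$ and over the ramp.

For a smooth, bounded perturbation with such a gap, the adiabatic theorem~\cite{JRS} states that the ground state is followed with an error in norm of at most $C/t_{\rm r}$. Here $t_{\rm r}$ is the ramp time, and $C$ depends only on the minimum gap and on the depth and shape of the ramp. Different $q$ are orthogonal, so the same bound holds for every admissible $\psi$.

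The eigenvectors are real, so there is no geometric phase. The dynamical phase is $\ee^{-\ii\Phi(q)}$, with $\Phi(q)=\int\dd t\,E_0(q,s(t))/\hbar$ and $E_0$ the lowest band energy. It is cancelled exactly by multiplying $\psi(x)$ by $\ee^{\ii\Phi(-x/a_0^2)}$ with a short potential pulse before step (a). A similar compensation of band-mapping phases appears in Ref.~\cite{Weitenberg}. The loading then acts as
\begin{equation}
\ee^{\ii qX}\to\sqrt b\sum_n\ee^{\ii qR_n}\,w(X-R_n).
\label{eq:load}
\end{equation}
In this gauge $w$ is the real, even, exponentially localised Wannier function~\cite{Kohn}, and its Fourier transform is positive. Inserting Eq.~(\ref{eq:load}) into Eq.~(\ref{eq:fourier}) gives Eq.~(\ref{eq:cn}), since $k_n\equiv R_n/a_0^2=2\pi n/L$.

\subsection{General Analysis of the Readout}

Let $w_\tau=\ee^{-\ii\tau\hat K^2/2}w$ be the freely expanded orbital, and define $F(X)=\ee^{-\ii\gamma X^2/2}w_\tau(X)$. The final state is
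\begin{align}
\Psi_{\rm f}(Y)&=\sum_nc_n\,\ee^{-\ii\gamma R_n^2/2}\,w_\tau(Y-R_n)\nonumber\\
&=\ee^{\ii\gamma Y^2/2}\sum_nc_n\,\ee^{-\ii\gamma YR_n}F(Y-R_n).
\label{eq:final}
\end{align}
We define the window by its unitary Fourier transform,
\begin{equation}
\bar g(k)=a_0\,F^*(-a_0^2k).
\label{eq:window}
\end{equation}
The map $w\mapsto g$ is antiunitary, so $g$ is normalised. The overlap of $g_{\tilde x,\tilde p}$ with the plane wave $\ee^{\ii k_nx}$ is $\sqrt{2\pi}\,\ee^{\ii k_n\tilde x}\,\bar g^*(k_n-\tilde p/\hbar)$. Using $\psi_{\rm per}=L^{-1/2}\sum_nc_n\ee^{\ii k_nx}$, we find
\begin{equation}
\langle g_{\tilde x,\tilde p}|\psi_{\rm per}\rangle=\sqrt b\sum_nc_n\,\ee^{\ii k_n\tilde x}F(a_0^2\tilde p/\hbar-R_n).
\end{equation}
With the assignment (\ref{eq:decode}), $a_0^2\tilde p/\hbar=Y$ and $k_n\tilde x=-\gamma YR_n$ modulo $2\pi$. Hence
\begin{equation}
\Psi_{\rm f}(Y)=b^{-1/2}\,\ee^{\ii\gamma Y^2/2}\,\langle g_{\tilde x,\tilde p}|\psi_{\rm per}\rangle .
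\label{eq:amplitude}
\end{equation}
Squaring, and using $|\dd Y|=\dd\tilde x/\alpha$ and $1/\alpha b=\Delta p/2\pi\hbar$, proves Eq.~(\ref{eq:main}). The focusing condition (\ref{eq:focus}) has not been used so far, so a focusing error changes only the window.

For the Gaussian $w_0\propto\ee^{-X^2/2\ell^2}$, the expanded orbital is proportional to $\exp[-X^2/2(\ell^2+\ii\tau)]$. Condition (\ref{eq:focus}) removes its quadratic phase, leaving $F\propto\exp[-\ell^2X^2/2(\ell^4+\tau^2)]$. Equation (\ref{eq:window}) then gives Eq.~(\ref{eq:sigma}). We fix the constant phase of $g_0$ by taking it to be the image of $w_0$.

For the true $w$, the window is even, and Eq.~(\ref{eq:window}) gives its variances as
\begin{align}
\delta p^2&=\hbar^2a_0^{-4}\,\langle(\hat X+\tau\hat K)^2\rangle_w ,\\
\delta x^2&=a_0^4\,\langle[(1-\gamma\tau)\hat K-\gamma\hat X]^2\rangle_w .
\end{align}
The cross terms vanish because $w$ is real. Equations (\ref{eq:ell}) and (\ref{eq:focus}) then give the values stated above Eq.~(\ref{eq:noise}).

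By Eq.~(\ref{eq:ell}), $\eta$ is the mean excitation number of $w$ in an oscillator of length $\ell$. Only even levels are occupied, so $1-\langle w_0|w\rangle^2\le\eta/2$. The overlap is positive because both Fourier transforms are. Therefore
\begin{equation}
\|g-g_0\|^2=\|w-w_0\|^2=2(1-\langle w_0|w\rangle)\le\eta .
\label{eq:gauss}
\end{equation}
To find $\eta$ at large $s$, measure energy in units of the on-site quantum $\hbar\Omega=2\sqrt sE_{\rm R}$, and length in units of $b/\pi s^{1/4}$. The leading anharmonic term is then $-X^4/6\sqrt s$, which admixes levels 2 and 4 at first order. The first admixture is absorbed in the definition of $\ell$. The second has amplitude $\langle4|\hat X^4|0\rangle/(24\sqrt s)=\sqrt6/(48\sqrt s)$. Four times its square gives $\eta\simeq1/(96s)$, as used in Eq.~(\ref{eq:noise}). The convergence proof needs only the harmonic limit $\eta\to0$, $\ell/b\to0$.

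\subsection{Distance from the Ideal Measurement}

Define $\chi(\tilde x,\xi)=\int\dd p\,Q_g(\tilde x,p)\,\ee^{\ii\xi p/\hbar}$. This equals $\int\dd u\,h^*(u)h(u+\xi)$, with $h(u)=g^*(u)\psi_{\rm per}(\tilde x+u)$. The Cauchy-Schwarz inequality in $\tilde x$ therefore gives $\int_\Lambda\dd\tilde x\,|\chi(\tilde x,\xi)|\le A(\xi)$. Since $2\pi\hbar/\Delta p=\nu\sigma_c$, Poisson summation over the tiles yields
\begin{equation}
\sum_jP_j(\tilde x)\,\ee^{\ii\xi\tilde p/\hbar}=\sum_l\ee^{2\pi\ii l\tilde x/L}\chi(\tilde x,\xi+\nu\sigma_cl).
\end{equation}
The term $l=0$ is the continuous result, and the others give Eq.~(\ref{eq:alias}). The argument is unchanged when $\tilde x$, $\xi$ and $l$ are vectors.

If the trap in step (c) is centred at $X_0$, then $c_n$ gains a factor $\ee^{\ii\gamma X_0R_n}$. Equation (\ref{eq:amplitude}) still holds, now with $\alpha(Y-X_0)=Lj-\tilde x$ and $\tilde p=\Delta p\,[j-(\tilde x-\alpha X_0)/L]$. As $X_0$ runs over one tile, the momentum grid at fixed $\tilde x$ slides through exactly one period. The averaged distribution is therefore $Q_g$.

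To prove Eq.~(\ref{eq:tv}), we compare amplitudes on phase space. For any window $h$, let $(V_h\psi)(x,p)=(2\pi\hbar)^{-1/2}\langle h_{x,p}|\psi\rangle$. Let $V_h^{\rm per}\psi$ equal $V_h\psi_{\rm per}$ for $x\in\Lambda$, and zero elsewhere. Plancherel's theorem gives
\begin{equation}
\int\dd p\,|V_h\psi|^2=\int\dd x'\,|h(x'-x)|^2|\psi(x')|^2 ,
\label{eq:planch}
\end{equation}
so $\|V_h\psi\|=\|V_h^{\rm per}\psi\|=\|h\|\,\|\psi\|$.

After the random shift of momentum, the ideal protocol has outcome density $|W\psi|^2$. Here $(W\psi)(x,p)=(V_g^{\rm per}\psi)(x,p_*)$, with $p_*$ the grid point nearest to $p$ at position $x$. By Eq.~(\ref{eq:amplitude}), $W\psi$ is obtained from $\Psi_{\rm f}$ by a fixed isometry. Applying that isometry to the actual final state defines $W'\psi$. Both $W$ and $W'$ are isometries. We pass from $W'$ to $V_{g_0}$ in four steps, for normalised $\psi$.

(i) By the definition of $\epsilon_0$, $\|(W'-W)\psi\|\le\epsilon_0$, after removal of a constant phase.

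(ii) A function $\varphi$ that vanishes at one end of an interval of length $\Delta p/2$ obeys Wirtinger's inequality, $\int|\varphi|^2\le(\Delta p/\pi)^2\int|\varphi'|^2$. Apply this in $p$ to $(V_g^{\rm per}-W)\psi$, on each side of each grid point. Since $\partial_pV_g^{\rm per}\psi=-(\ii/\hbar)V_{xg}^{\rm per}\psi$ has norm $\delta x/\hbar$,
\begin{equation}
\|(W-V_g^{\rm per})\psi\|\le\frac{\Delta p\,\delta x}{\pi\hbar}=\frac{\sqrt{2+4\eta}}{\nu}.
\end{equation}

(iii) By Eq.~(\ref{eq:gauss}), $\|(V_g^{\rm per}-V_{g_0}^{\rm per})\psi\|=\|g-g_0\|\le\sqrt\eta$.

(iv) The function $(V_{g_0}^{\rm per}-V_{g_0})\psi$ equals $-V_{g_0}\psi$ for $x\notin\Lambda$, and $V_{g_0}(\psi_{\rm per}-\psi)$ for $x\in\Lambda$. The periodic copies of $\psi$ have disjoint supports. By Eq.~(\ref{eq:planch}), each of the two regions therefore contributes
\begin{equation}
\int\dd x'\,|\psi(x')|^2\int_{x\notin\Lambda}\dd x\,|g_0(x'-x)|^2\le{\rm erfc}\frac{\mu}{\sigma_c}
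\end{equation}
to the squared norm.

The sum of the four bounds is the bracket in Eq.~(\ref{eq:tv}). For $m$ particles, replace $W'$ by $V_{g_0}$ on the $md$ coordinates one at a time. The other factors are isometries, so the errors add. Finally, normalised amplitudes $\varphi_1$ and $\varphi_2$ obey $\frac12\int\big||\varphi_1|^2-|\varphi_2|^2\big|\le\|\varphi_1-\varphi_2\|$, by the Cauchy-Schwarz inequality. This proves Eq.~(\ref{eq:tv}).

\subsection{Accuracy of the Hold}

Without a hold, $\epsilon_0\le C/t_{\rm r}$. With a hold, one adds the error $\epsilon_{\rm h}$ that we now bound. The Hamiltonian is $\hat H=\hat H_0+\lambda\hat X^2$, with $\lambda=M\omega^2/2$ and $\lambda t_{\rm h}/\hbar=\gamma/2$. We choose the zero of the lattice Hamiltonian $\hat H_0$ inside the lowest band, whose width is $E_{\rm bw}$.

For a localised function $f$, define the map $B_fc=\sum_nc_nf(X-R_n)$, and let $(Rc)_n=R_nc_n$. Then $\|\hat H_0B_w\|\le E_{\rm bw}$, and
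\begin{equation}
\hat X^2B_f=B_fR^2+2B_{Xf}R+B_{X^2f}.
\label{eq:x2}
\end{equation}
The product $w(X)w(X-R_n)$ is symmetric about $R_n/2$, so $\int\dd X\,w(X-R_n)Xw(X)=\frac12R_n\delta_{n0}=0$. Thus $Xw$ is orthogonal to the lowest band, and $v=\hat H_0^{-1}Xw$ is well defined within the higher bands. It decays faster than any power, because its Bloch transform is smooth in $q$.

The map $B=B_w-2\lambda B_vR$ includes the displacement of each orbital by the trap. Using Eq.~(\ref{eq:x2}), the terms in $B_{Xw}R$ cancel, and
\begin{multline}
\hat HB-B\lambda R^2=\hat H_0B_w+\lambda B_{X^2w}\\
-4\lambda^2B_{Xv}R^2-2\lambda^2B_{X^2v}R .
\label{eq:residual}
\end{multline}
Integrate the time derivative of $\ee^{\ii\hat Ht/\hbar}B\,\ee^{-\ii\lambda R^2t/\hbar}c$ from $0$ to $t_{\rm h}$, and bound it with Eq.~(\ref{eq:residual}). Replacing $B$ by $B_w$ costs at most $2\lambda\|B_v\|\|Rc\|$ at each end. The actual and ideal states after step (c) therefore differ in norm by
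\begin{multline}
\epsilon_{\rm h}\le\frac{E_{\rm bw}t_{\rm h}}{\hbar}+\frac\gamma2\|B_{X^2w}\|+2\gamma\lambda\|B_{Xv}\|\,\|R^2c\|\\
+\lambda\left(4\|B_v\|+\gamma\|B_{X^2v}\|\right)\|Rc\| .
\label{eq:hold}
\end{multline}
This holds for the full sinusoidal lattice, with $R\to R-X_0$ for a displaced trap. If $\|R^2c\|$ diverges, as it does for a contact tail, one applies it below a momentum cutoff and adds twice the norm of the remainder.

To estimate the size of Eq.~(\ref{eq:hold}), we treat the wells as harmonic and independent, so that $v\simeq Xw/\hbar\Omega$ and $\|B_f\|\simeq\|f\|$. With $\kappa=\gamma\ell\|R^2c\|^{1/2}\simeq\sigma_c\langle p^4\rangle^{1/4}/\hbar$, and for $\gamma\ell^2\ll1$,
\begin{equation}
\epsilon_{\rm h}\lesssim\frac{E_{\rm bw}t_{\rm h}}{\hbar}+\frac{\sqrt3}{4}\gamma\ell^2+\frac{\sqrt3\,\kappa^2/2+\sqrt2\,\kappa}{\Omega t_{\rm h}}.
\end{equation}
For the $^6$Li example, $E_{\rm bw}t_{\rm h}/\hbar\simeq10^{-4}$, $\gamma\ell^2\simeq0.024$ and $\Omega t_{\rm h}\simeq4\times10^3$. At the edge of the quoted momentum window $\kappa\simeq6$, which gives the estimate $\epsilon_{\rm h}\lesssim0.02$.

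\end{document}
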